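# Coupled Morse homology and a rigid twisting sequence on the unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute Kronheimer and Mrowka's coupled Morse homology, over the integers and as a $\mathbb Z[U,U^{-1}]$-module, for an arbitrary family of self-adjoint Fredholm operators over a closed manifold. It is the homology of the base twisted by the pull-back of a single twisting sequence on the unitary group. On $SU(n)$ this sequence can be taken to be simplicial, with no terms beyond degree $2n-1$. This answers a question of Lin and Miller Eismeier.

We identify the sequence through a rigidity theorem: its terms are supported where eigenvalues collide, and this forces all of them once the first is known. Its characteristic classes are explicit multiples of the odd Chern character. Closed formulas follow for real coefficients, and for integer coefficients when the base is a torus.

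## Introduction

**Results in coupled Morse homology.** In [KM, Chapter 33], Kronheimer and Mrowka attach to a family of self-adjoint Fredholm operators over a closed manifold $Q$ its *coupled Morse homology* $\bar H_*$. This is a module over $\mathbb Z[U,U^{-1}]$, with $U$ of degree $-2$. For the Dirac operators over the torus of reducible solutions on a three-manifold, it is the monopole Floer group $\overline{HM}_*$. They prove the following [KM, Chapters 33 and 34].

1. There is a standard family $L$ over $U(n)$, and every family is homotopic to $f^*L$ for some $n$ and some $f:Q\to U(n)$.
2. Homotopic families have isomorphic coupled Morse homology.
3. When $n=2$, the group $\bar H_*(Q,f^*L)$ is the homology of $Q$ twisted by a simplicial $3$-cocycle of square zero.

Lin and Miller Eismeier [LME] used (3) to compute $\overline{HM}_*$ over $\mathbb Z$. To do so they replaced the $3$-cocycle by a *twisting sequence*: a series $x=x_3T+x_5T^2+\cdots$ of odd cochains with $\delta x+x^2=0$. They observe that the reduction to $U(2)$ is probably incompatible with cobordisms, so that a computation of $\overline{HM}_*$ as a functor may need a theory for all $n$. Their Question 4 asks whether a universal twisting sequence exists on $SU(n)$. We show that it does.

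**Theorem 1.** *For each $n$ there are an ordered triangulation of $SU(n)$ and a simplicial twisting sequence $\zeta=(\zeta_3,\dots,\zeta_{2n-1},0,\dots)$ on it with the following property. If a family over a closed manifold $Q$ is classified by a simplicial map $f:Q\to SU(n)$, then its coupled Morse homology is isomorphic to $H^{\rm tw}_*(Q;f^*\zeta)$.*

They also ask for a version that allows spectral flow and describes the action of $U$. For $f:Q\to U(n)$, let $\Gamma_f$ be the local system with fiber $\mathbb Z[T,T^{-1}]$ whose monodromy along a loop of spectral flow $s$ is $T^s$. Let $\mathrm{ch}_{k+1/2}\in H^{2k+1}(U(n);\mathbb Q)$ be the components of the odd Chern character. Let $F_k$ be the characteristic classes of twisting sequences defined in [LME].

**Theorem 2.** *There is a homotopy class $\zeta$ of twisting sequences on $U(n)$ with the following properties.*

*(a) For every closed manifold $Q$, smooth map $f:Q\to U(n)$ and local system $\Gamma_0$, there is an isomorphism*
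$$\bar H_*(Q,f^*L;\Gamma_0)\cong H^{\rm tw}_*(Q;\Gamma_f\otimes\Gamma_0,f^*\zeta)$$
*carrying $U$ to $T^{-1}$.*

*(b) For all $k\ge1$ we have $F_k(\zeta)=(-1)^k(k-1)!\,\mathrm{ch}_{k+1/2}$. These equations determine $\zeta$.*

**Corollary 3.** *Put $\alpha=\sum_{k\ge1}(-1)^k(k-1)!\,f^*\mathrm{ch}_{k+1/2}\,T^k$.*

*(a) If there is no spectral flow, then $\bar H_*(Q,f^*L)\otimes\mathbb R$ is dual to the cohomology of $(\Omega^*(Q)[T,T^{-1}],\,d+\omega\wedge)$, for any series $\omega$ of closed forms representing $\alpha$.*

*(b) If $Q$ is the torus $T^b$, then $\bar H_*(Q,f^*L)$ is the homology of the cubical chain complex of the minimal torus with coefficients in $\Gamma_f$, twisted by $\alpha+\alpha^{\circ2}+\alpha^{\circ3}+\cdots$.*

The complex in (b) has rank $2^b$ over $\mathbb Z[T,T^{-1}]$. The $\alpha^{\circ m}$ are the insertion powers of [LME]: signed sums over $m$-element sets of monomials of $\alpha$ whose index sets fit together in a tree. The main theorem of [LME] is the case in which $\alpha$ has a single term, of degree three.

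**Colliding eigenvalues.** Counting solutions of the coupled equations over simplices produces a twisting sequence. The difficulty is to say which one. Counts over closed families of paths see Chern numbers, but they do not see decomposable classes such as $\mathrm{ch}_{3/2}\mathrm{ch}_{5/2}\mathrm{ch}_{7/2}$, which could a priori occur in $F_7$.

We use a support property instead. Choose a spectral gap at each vertex of a fine triangulation. The *width* of a simplex is the number of eigenvalues between its first and last gaps. A twisting sequence is *adapted* if $x_{2k+1}$ vanishes on simplices of width less than $k$. Solutions of the coupled equations cannot cross a gap upwards, and this makes our sequence adapted. On the other hand, $k$ eigenvalues collide only in codimension $k^2-1$, which leaves adapted sequences almost no freedom.

**Theorem 4.** *For $n\geq2$ there is a complex $\mathcal N\simeq U(n)$, with a gap chosen at each vertex, on which an adapted twisting sequence is determined up to homotopy by the value of $x_3$ on one relative $3$-cycle.*

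The same holds for Čech–de Rham cochains, where an adapted sequence can be written down with Chern forms. This gives Theorem 2(b).

**Relation to earlier work.** Our families of paths are Adams' cubes [Ada], and the resulting complex is a twisted tensor product in the sense of Brown [Bro]. Counting solutions over simplices follows the pattern of Hutchings' Floer homology of families [Hut]; see also [BDHO]. For real operators, Seidel and Smith [SS] proposed twisting a Floer differential by Stiefel–Whitney cocycles. Large [Lar, Proposition 3.10] identified the relevant counts when the moduli space is closed.

Covers by spectral gaps are familiar from the theory of gerbes [CMM, Mei], and Lemma 3.2 is a form of Miller's filtration of $U(n)$ [Mil]. Informally, $\zeta$ is a delooping of the total Chern class; compare [BLLMM], and [Dou] for the associated twisted spectra.

Our results concern the groups and their module structure. We do not compute the cobordism maps on $\overline{HM}_*$, which is the larger goal behind the question in [LME].

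## 1. Twisting sequences and spectral gaps

### 1.1. Generalities on twisting sequences

An *ordered complex* is a locally finite, finite-dimensional simplicial complex whose simplices are totally ordered, compatibly with faces. We use $\delta a=a\circ\partial$, the front-face/back-face cup product, and
$$a\cap[v_0\dots v_m]=a[v_0\dots v_p]\;[v_p\dots v_m]$$
for a $p$-cochain $a$. Thus
$$b\cap(a\cap c)=(ab)\cap c,\qquad \partial(a\cap c)=(-1)^p(a\cap\partial c-\delta a\cap c).$$

A series $g=1+g_2T+g_4T^2+\cdots$ acts on twisting sequences by
$$g\cdot x=(gx-\delta g)g^{-1}. \tag{1.1}$$
Two sequences are *homotopic* if they are related in this way. For a local system $\Gamma$ of $\mathbb Z[T,T^{-1}]$-modules, $H^{\rm tw}_*(K;\Gamma,x)$ is the homology of $C_*(K;\Gamma)$ with differential $\partial+x\cap$. Cap product with $g$ is an isomorphism from the complex of $g\cdot x$ to that of $x$.

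We use two results of [LME].

* **[LME, Proposition 1.9].** A quasi-isomorphism of dg-algebras induces a bijection on homotopy classes of twisting sequences.
* **[LME, Theorem 3.7].** Twisting sequences in a Hirsch algebra, such as an algebra of simplicial or cubical cochains, have homotopy-invariant classes $F_k\in H^{2k+1}\otimes\mathbb Q$, natural under Hirsch algebra maps. If the cohomology is bounded and torsion-free, these classes determine the homotopy class.

By the first result, homotopy classes of twisting sequences are defined for a space, independently of the cochain model, and pull back along homotopy classes of maps. An order-preserving simplicial homotopy equivalence of finite complexes induces an isomorphism on twisted homology, as one sees by filtering by dimension. So twisted homology does not depend on the triangulation.

The classes $F_k$ can be computed with forms. Let $A^*(K)$ be the algebra of compatible smooth forms on the simplices of $K$. Let
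$$\check C(K)=\prod_\sigma A^*(\mathrm{St}\,\sigma)$$
be the Čech–de Rham algebra of the cover by closed stars, with total differential $D$. There are quasi-isomorphisms
$$C^*(K;\mathbb R)\longrightarrow\check C(K)\longleftarrow A^*(K). \tag{1.2}$$
An element of $\check C(K)$ is a compatible family of elements of $C^*(\sigma)\otimes A^*(\sigma)$; compare [FHT, §10]. The tensor product of a Hirsch algebra with a commutative algebra is a Hirsch algebra. So (1.2) consists of Hirsch algebra maps, where $A^*(K)$ has trivial higher operations.

In $A^*(K)$ a twisting sequence is simply a series of closed odd forms $\omega$, and $F_k(\omega)=[\omega_{2k+1}]$. Hence, if $x$ is homotopic to $\omega$ in $\check C(K)$, then $F_k(x)=[\omega_{2k+1}]$.

### 1.2. The standard family

Write $G=U(n)$. For $z\in G$, let $\mathcal H_z$ be the space of locally $L^2$ maps $\phi:\mathbb R\to\mathbb C^n$ with $\phi(s+1)=z\phi(s)$, and let $L_z=-i\,d/ds$. The eigenvalues of $L_z$ are the numbers $\mu$ with $e^{i\mu}$ an eigenvalue of $z$, and the eigenspaces correspond. Fix a unitary connection $\nabla$ on $\mathcal H$ induced by a connection on the underlying bundle over $G\times S^1$. Call $z$ *regular* if its eigenvalues are distinct.

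On the infinite cyclic cover $\tilde G$, the eigenvalues are continuous functions
$$\cdots\le\mu_j\le\mu_{j+1}\le\cdots,\qquad \mu_{j+n}=\mu_j+2\pi,$$
and deck transformations shift the index. For a complex $K$ mapping to $G$, let $\tilde K$ be the induced cover. All choices on $\tilde K$ are made compatibly with deck transformations.

Let $O_j=\{\mu_j<\mu_{j+1}\}\subset\tilde G$. Over $O_j$, the spectral projection $P_j$ onto the eigenvalues of index at most $j$ varies smoothly, and $\nabla P_j$ is a smoothing operator. For $i\le j$, the image $E_{ij}$ of $P_j-P_i$ is a bundle of rank $j-i$ over $O_i\cap O_j$.

Throughout, maps $f:K\to G$ are smooth on simplices and send vertices to regular elements.

**Definition 1.1.** A *labelling* of $f$ assigns an integer $\nu(v)$ to each vertex of $\tilde K$. We require that $\nu$ be nondecreasing along each simplex $\sigma$, and that $\sigma$ map into $O_{\nu(v)}$ for every vertex $v$ of $\sigma$.

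The *width* of $[v_0\dots v_m]$ is $\nu(v_m)-\nu(v_0)$. Let $K_{<k}\subset K$ be the subcomplex of simplices of width less than $k$, and put $\mathcal F^k=C^*(K,K_{<k})$. A series $\sum a_kT^k$ is *adapted* if $a_k\in\mathcal F^k$ for all $k$.

The width of a simplex is the sum of the widths of complementary front and back faces, so $\mathcal F^k\mathcal F^l\subset\mathcal F^{k+l}$. Hence (1.1) preserves adaptedness when $g$ is adapted.

**Lemma 1.2.** *Given a labelling, $f^*\mathcal H$ has a unitary connection $\nabla'$, differing from $\nabla$ by smoothing operators, which commutes with $P_{\nu(v)}$ over the closed star of each vertex $v$.*

*Proof.* Induct over skeleta. On a simplex we need to commute with finitely many commuting projections, and the conditions on its faces are stronger. Extend the connection from the boundary arbitrarily and take its block-diagonal part. ∎

## 2. Twisting sequences from the coupled equations

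### 2.1. The linear equation along a path

Let $\gamma:\mathbb R\to\tilde G$ be smooth and constant near both ends, with regular limits. Let $b(t)$ be a compactly supported family of smoothing operators. Consider the equation
$$\nabla_t\phi+L_{\gamma(t)}\phi+b(t)\phi=0. \tag{2.1}$$
Let $\mathcal M_\gamma(i,j)$ be the space of nonzero solutions, modulo $\mathbb C^*$, such that $[\phi(t)]$ tends to the $i$th eigenline at $-\infty$ and to the $j$th eigenline at $+\infty$.

The coupled Morse differential counts such solutions over gradient flow lines. The action of $U$ counts those for which a generic linear functional vanishes on $\phi(0)$; this is cap product with the hyperplane class of $\mathbb P(\mathcal H)$.

We use the following analytic facts, which underlie the construction in [KM, Chapter 33]. They concern only the linear equation, and hold for any finite-dimensional family of paths.

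* **Index and transversality.** The space $\mathcal M_\gamma(i,j)$ is open in the projectivized kernel of a complex Fredholm operator of index $i-j+1$. Over an oriented $p$-dimensional family of paths, with $b$ generic, these spaces form an oriented manifold of dimension $p+2(i-j)$.
* **Compactness.** If paths converge to a broken path, solutions over them subconverge to a chain of solutions with matching indices. The components lie over the pieces of the broken path, and possibly over constant paths at its ends and break points.
* **Gluing.** An extra component over a constant path lowers the index, so it occurs in codimension at least two. Zero-dimensional spaces are therefore finite. One-dimensional spaces are compactified by the solutions over the codimension-one faces of the parameter space, with the boundary orientation.

Let $M=\bigoplus_{i\in\mathbb Z}\mathbb Ze_i$, with $e_i$ in degree $2i$. Let $S$ be the shift $e_i\mapsto e_{i-1}$, and put $T=S^{-1}$. The constant system $M$ on $\tilde K$ descends to the local system $\Gamma_f$. Endomorphisms of $M$ act on the right, so in a product the first factor acts first.

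### 2.2. Counting over simplices

Fix a smooth function $\beta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\beta'>0$ in between. For a simplex $\sigma=[v_0\dots v_m]$ and $\mathbf r\in[0,\infty)^m$, set $y_0(t)=v_0$ and
$$y_l(t)=y_{l-1}(t)+\beta(r_l)\,\beta(t-r_1-\dots-r_{l-1})\,\bigl(v_l-y_{l-1}(t)\bigr).$$
Let $\gamma_{\mathbf r}=y_m$. When $r_l=0$ this is the corresponding path in the face $\partial_l\sigma$. When $r_l\ge1$ it is a path in $[v_0\dots v_l]$, followed by a pause at $v_l$ of length $r_l-1$, followed by a path in $[v_l\dots v_m]$.

Taking $r_m=1$ gives paths from $v_0$ to $v_m$, parametrized by $(r_1,\dots,r_{m-1})$. We compactify the parameter space to the cube $[0,\infty]^{m-1}$. Its oriented boundary is
$$\sum_l(-1)^l\bigl(\{r_l=0\}-\{r_l=\infty\}\bigr). \tag{2.2}$$

Choose generic perturbations $b_{\mathbf r}$ by induction on $m$. At $r_l=0$ they agree with those chosen for $\partial_l\sigma$. As $r_l\to\infty$ they converge exponentially to the concatenation of those chosen for the front and back faces.

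Counting isolated solutions defines $\mathfrak n(\sigma)\in\mathrm{End}(M)$. It vanishes for even $m$. For $m=2k+1$ it sends $e_i$ to a multiple of $e_{i+k}$. For an edge the operator has index one and a generic kernel element has nonzero leading terms at both ends, so $\mathfrak n(\sigma)$ is the identity. Let $\mathfrak t$ be the cochain with values in $\mathrm{End}(M)$ which equals $\mathfrak n$ on simplices of dimension at least three and vanishes otherwise.

Next add a marked time $t_*\in\mathbb R$, and impose the condition $\ell(\phi(t_*))=0$. Here $\ell$ is a generic linear functional depending on $(r_1,\dots,r_{m-1},t_*)$, again chosen compatibly with faces. Far along an end or a pause at a vertex $v$, it tends to a fixed functional $\ell_v$ which is nonzero on every eigenline. Orient the parameter space by the displayed order of coordinates.

The count defines $\mathfrak u(\sigma)$. It vanishes for odd $m$, and for $m=2p$ it sends $e_i$ to a multiple of $e_{i+p-1}$. For a vertex we use the constant path and $t_*=0$. Then $\mathcal M(i,i-1)=\mathbb C^*$ meets $\ker\ell_v$ in one point, so $\mathfrak u(v)=S$. Thus $\mathfrak u=S+\mathfrak u_2+\mathfrak u_4+\cdots$.

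**Lemma 2.1.** *We have $\delta\mathfrak t+\mathfrak t^2=0$ and $\delta\mathfrak u+\mathfrak t\mathfrak u-\mathfrak u\mathfrak t=0$.*

*Proof.* For even $m\ge4$, the ends of the unmarked one-dimensional spaces give, by (2.2),
$$\sum_{l=1}^{m-1}(-1)^l\mathfrak n(\partial_l\sigma)+\sum_{l\ \rm odd}\mathfrak n[v_0\dots v_l]\,\mathfrak n[v_l\dots v_m]=0.$$
The terms $l=1$ and $l=m-1$ of the second sum are $\mathfrak n(\partial_0\sigma)$ and $\mathfrak n(\partial_m\sigma)$. This is the first identity.

For odd $m\geq 3$, consider the marked one-dimensional spaces. Their ends are as follows.

* The face $r_l=0$ contributes $(-1)^l\mathfrak u(\partial_l\sigma)$.
* For odd $l$, the face $r_l=\infty$ contributes $\mathfrak n[v_0\dots v_l]\,\mathfrak u[v_l\dots v_m]$.
* For even $l$, the face $r_l=\infty$ contributes $-\mathfrak u[v_0\dots v_l]\,\mathfrak n[v_l\dots v_m]$.
* The limits $t_*\to\pm\infty$ contribute $\mathfrak n(\sigma)S-S\mathfrak n(\sigma)$.

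The cases $l=1$ and $l=m-1$ again supply the two missing faces, and the total is the second identity. On edges that identity reads $\delta S=0$. ∎

So $\partial+\mathfrak t\cap$ is a differential on $C_*(K;\Gamma_f)$, and $\mathfrak u\cap$ is a chain map. However, $\mathfrak t$ need not commute with $S$. We correct this next.

**Lemma 2.2.** *There is a cochain $g=1+g_2+g_4+\cdots$ such that $g\mathfrak u=Sg$, where $e_ig_{2p}(\sigma)=c_ie_{i+p}$ for integers $c_i$ depending on $\sigma$. For each simplex of positive even dimension, one of the $c_i$ may be prescribed freely. The cochain $\zeta=(g\mathfrak t-\delta g)g^{-1}$ is an integral twisting sequence.*

*Proof.* In cochain degree $2p$ the equation is
$$Sg_{2p}-g_{2p}S=\sum_{q=1}^p g_{2p-2q}\mathfrak u_{2q}.$$
The right side is known by induction, and on $\sigma$ it sends $e_i$ to some multiple $a_ie_{i+p-1}$. The equation becomes
$$c_{i-1}-c_i=a_i\qquad(i\in\mathbb Z), \tag{2.3}$$
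which has a unique solution once one $c_i$ is given.

Conjugating Lemma 2.1 by $g$ gives $\delta\zeta+\zeta^2=0$ and $\zeta S=S\zeta$. An endomorphism of $M$ of degree $2k$ commuting with $S$ is an integer multiple of $T^k$. So $\zeta=\sum\zeta_{2k+1}T^k$ with integral cochains $\zeta_{2k+1}$. ∎

Cap product with $g$ is an isomorphism from the $\zeta$-twisted complex to the $\mathfrak t$-twisted complex. It carries $T^{-1}$ to $\mathfrak u\cap$.

**Proposition 2.3.** *There is a homotopy class of twisting sequences on $G$ whose pull-back along any $f:K\to G$ is represented by the sequence just constructed, for any choices.*

*Proof.* Every choice was made one simplex at a time, extending the choices on its faces. So the construction applies to the semi-simplicial set of all smooth singular simplices of $G$ with regular vertices. Its cochains are quasi-isomorphic to singular cochains, and we obtain a class on $G$.

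On $K$, the given choices and the pulled-back ones extend together over $K\times[0,1]$. Restriction to either end is inverse to the bijection on homotopy classes induced by the projection. The two sequences are therefore homotopic. ∎

We write $\zeta$ for this universal class as well.

### 2.3. Comparison with the coupled Morse complex

**Theorem 2.4.** *The class $\zeta$ satisfies Theorem 2(a).*

*Proof.* Choose a Morse–Smale pair on $Q$, and a smooth ordered triangulation $K$ whose simplices are transverse to all ascending manifolds. After a small homotopy, $f$ sends vertices and critical points to regular elements. The coupled Morse complex $\bar C$ has generators $q\otimes e_i$, with $q$ a critical point.

For a simplex $\sigma$ of dimension $m$, now let all of $r_1,\dots,r_m$ vary, and let $y(\mathbf r)$ be the endpoint of $\gamma_{\mathbf r}$. The map $y$ takes $(0,1)^m$ diffeomorphically onto the interior of $\sigma$, preserving orientation. At every point, its derivative maps onto the tangent space of the open face containing the image. So $y$ is transverse to the ascending manifolds.

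After time $r_1+\dots+r_m+1$, continue $\gamma_{\mathbf r}$ along the downward gradient flow, switched on by a cut-off function. The resulting paths converging to $q$ form a family of dimension $m-\mathrm{ind}(q)$. Over them use an equation (2.1) which interpolates generically between our equation and the one defining $\bar C$, compatibly with faces. Counting isolated solutions defines
$$\Psi:C_*(K;\Gamma_f\otimes\Gamma_0)\to\bar C,$$
where the coefficient in $\Gamma_0$ is transported along the path.

The one-dimensional spaces have three kinds of ends. Breaking of the flow line gives $\bar\partial\Psi$. The faces $r_l=0$ give $\sum_{l\ge1}(-1)^l\Psi(\partial_l\sigma)$. The faces $r_l=\infty$ give $\Psi(\partial_0\sigma)+\Psi(\mathfrak t\cap\sigma)$. Hence
$$\bar\partial\Psi=\Psi(\partial+\mathfrak t\cap).$$
Adding a marked time, as in Lemma 2.1, gives a chain homotopy between $U\Psi$ and $\Psi(\mathfrak u\cap)$.

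Filter the source by dimension and the target by Morse index. By transversality, $\Psi$ is filtered. When $m=\mathrm{ind}(q)$, each intersection point of $\sigma$ with the ascending manifold of $q$ gives a single path, whose count is the identity of $M$. So on $E^1$ pages, $\Psi$ is the usual intersection map from the simplicial complex to the Morse complex, with coefficients in $\Gamma_f\otimes\Gamma_0$. That map is a quasi-isomorphism and the filtrations are finite, so $\Psi$ is a quasi-isomorphism. Composing with $g\cap$ finishes the proof. ∎

### 2.4. The support property

**Proposition 2.5.** *If $f:K\to G$ is labelled, the choices can be made so that $\zeta$ is adapted.*

*Proof.* Start from the equation $\nabla'_t\phi+L\phi=0$, with $\nabla'$ as in Lemma 1.2. It has the form (2.1) and is compatible with faces.

Suppose $\nabla'$ commutes with $P_c$ over $\sigma$. Then $\phi_-=P_c\phi$ and $\phi_+=\phi-\phi_-$ are both solutions, and
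$$\frac d{dt}\log|\phi_+|\le-\mu_{c+1}<-\mu_c\le\frac d{dt}\log|\phi_-|.$$
So $|\phi_+|/|\phi_-|$ is nonincreasing. If $\phi$ starts at an index $i\le c$, this ratio tends to zero at $-\infty$, and hence vanishes identically. Thus no solution, broken or not, runs from an index $i\le c$ to an index $j>c$.

For given $\sigma$ and $c$, only finitely many such pairs $(i,j)$ enter the definitions of $\mathfrak t(\sigma)$ and $\mathfrak u(\sigma)$. By compactness, the corresponding spaces stay empty under small perturbations. As $K$ is locally finite, we can choose all generic perturbations this small. Writing $M_{\le c}$ for the span of the $e_i$ with $i\le c$, we obtain:

$(*)$ The maps $\mathfrak t(\sigma)$ and $\mathfrak u(\sigma)$ preserve $M_{\le\nu(v)}$ whenever $\sigma$ lies in the closed star of $v$.

Let $\mathcal A$ be the set of cochains whose value on each $[v_0\dots v_m]$ maps $M_{\le\nu(v_0)}$ into $M_{\le\nu(v_m)}$. Because $\nu$ is nondecreasing, $\mathcal A$ is a dg-subalgebra. It contains $\mathfrak t$ and $\mathfrak u$.

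In Lemma 2.2, prescribe $c_{\nu(v_0)}=0$. We claim that $g\in\mathcal A$. By induction the right side of (2.3) comes from an element of $\mathcal A$, so $a_l=0$ whenever $l\le\nu(v_0)$ and $l+p-1>\nu(v_m)$. Therefore, if $i\le\nu(v_0)$ and $i+p>\nu(v_m)$, then
$$c_i=a_{i+1}+\dots+a_{\nu(v_0)}=0.$$
This proves the claim. It follows that $g^{-1}$ and $\zeta$ lie in $\mathcal A$. Finally, $T^k$ maps $M_{\le\nu(v_0)}$ into $M_{\le\nu(v_m)}$ only if the width is at least $k$. ∎

We need a single evaluation of $\zeta$.

**Lemma 2.6.** *Suppose $\tilde K$ contains $[0,1]\times N$ with the product triangulation, labelled $0$ and $1$ on its two ends. With the choices of Proposition 2.5, every $2$-cycle $\Sigma$ in $N$ satisfies*
$$\zeta_3([0,1]\times\Sigma)=\langle c_1(E_{01}),\Sigma\rangle.$$

*Proof.* By $(*)$, the cochain $\mathfrak t$ preserves $M_{\le0}$ on all of $[0,1]\times N$. Its component of cochain degree three raises indices by one, so it kills $e_0$. Applying the formula for $\zeta$ to $e_0$ gives $\zeta_3=-\delta c_0$, where $c_0$ is the $2$-cochain defined by $e_0g_2=c_0e_1$.

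On $\{0\}\times N$ we prescribed $c_0=0$. On $\{1\}\times N$ we prescribed $c_1=0$, so (2.3) gives $c_0=a_1$, where $e_1\mathfrak u_2=a_1e_1$. Therefore
$$\zeta_3([0,1]\times\Sigma)=-a_1(\{1\}\times\Sigma).$$

Before perturbing, $\mathcal M_\gamma(1,1)$ is a single regular solution for every path $\gamma$ in $\{1\}\times N$, and this solution lies in $E_{01}$. A small perturbation moves it to a nearby line. So $a_1$ counts zeros of $\ell$, viewed as a section of the pull-back of $E_{01}^*$ along $(r_1,t_*)\mapsto\gamma_{r_1}(t_*)$. This map has degree $+1$ onto each $2$-simplex, since it carries the oriented boundary to $[v_0v_1]+[v_1v_2]-[v_0v_2]$. The sections agree along common edges. Hence $a_1(\{1\}\times\Sigma)=\langle c_1(E_{01}^*),\Sigma\rangle$. ∎

## 3. Rigidity on the unitary group

Assume $n\ge2$; for $n=1$ there are no nontrivial homotopy classes of twisting sequences. Fix $0<\epsilon<2\pi/n$ and put
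$$N_j=\{\mu_{j+1}-\mu_j\ge\epsilon\}\subset O_j.$$
These sets cover $\tilde G$. They are subanalytic, so $G$ has an ordered triangulation $X$ for which each $N_j$ is a subcomplex of $\tilde X$. For a finite set $J\subset\mathbb Z$, write $N_J=\bigcap_{j\in J}N_j$ and $O_J=\bigcap_{j\in J}O_j$. Define
$$\tilde{\mathcal N}=\bigcup_{\max J-\min J\le n}\Delta^J\times N_J,\qquad \mathcal N=\tilde{\mathcal N}/\mathbb Z,$$
with the product triangulations. The vertices of $\tilde{\mathcal N}$ are pairs $(j,x)$, and we label $(j,x)$ by $j$.

Approximate the homeomorphism $X\to G$ by a map which is smooth on simplices, regular on vertices, and still carries each $N_j$ into $O_j$. Composing with the projection gives a labelled map $\mathcal N\to G$.

**Lemma 3.1.** *The map $\mathcal N\to G$ is a homotopy equivalence. Each inclusion $N_J\subset O_J$ is a homotopy equivalence.*

*Proof.* The fiber of $\mathcal N\to X$ over a point $x$ is the complex of subsets of diameter at most $n$ in $\{j:x\in N_j\}$. This set of integers is nonempty and $n$-periodic, so consecutive elements differ by at most $n$. The fiber is therefore contractible.

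For the second statement, move the eigenvalues linearly, keeping $\mu_1+\dots+\mu_n$ fixed, until the gaps indexed by $J+n\mathbb Z$ are equal and the others vanish. This retracts both $N_J$ and $O_J$ onto the same subspace. ∎

**Lemma 3.2.** *With coefficients in $\mathbb Z$ or $\mathbb R$, and for $1\le w\le n$,*
$$H^q(\mathcal N_{<w+1},\mathcal N_{<w})\cong H^{q-w^2}(\mathrm{Gr}_w(\mathbb C^n)).$$

*Proof.* A simplex of width $w$ has a unique lift with first label $0$ and last label $w$. So the relative cohomology is computed by the double complex with terms $C^*(N_J)$, placed in degree $|J|-1$, for $\{0,w\}\subset J\subset\{0,\dots,w\}$. By Mayer–Vietoris and Lemma 3.1, it equals
$$H^{q-1}\Bigl(O_0\cap O_w,\ \bigcup_{0<j<w}O_0\cap O_j\cap O_w\Bigr).$$

The complement of the union in $O_0\cap O_w$ is
$$Z=\{\mu_0<\mu_1=\dots=\mu_w<\mu_{w+1}\}.$$
This is a closed submanifold. Its normal bundle consists of the traceless Hermitian endomorphisms of $E_{0w}$, so it is orientable of rank $w^2-1$. Moving the remaining eigenvalues to $\mu_1+\pi$ retracts $Z$ onto $\mathrm{Gr}_w(\mathbb C^n)\times\mathbb R$. The Thom isomorphism gives the result. ∎

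In particular, $H^3(\mathcal N_{<2},\mathcal N_{<1})=H^2(N_{\{0,1\}})$ has rank one. It is detected by $[0,1]\times\Sigma$, where $\Sigma$ represents a line in $N_{\{0,1\}}\simeq\mathbb{CP}^{n-1}$.

**Corollary 3.3.** *The group $H^{2k+1}(\mathcal N,\mathcal N_{<k})$ vanishes for $k\ge2$. For $k=1$ it injects into $H^3(\mathcal N_{<2},\mathcal N_{<1})$.*

*Proof.* The layer of width $w$ has cohomology only in degrees $w^2,w^2+2,\dots$. To contribute in degree $2k+1$ with $w\ge k$, it must have $w$ odd and $w^2\le 2k+1\le 2w+1$. This forces $w=k=1$. ∎

Filter $\check C(\mathcal N)$ by letting $\mathcal F^k$ consist of the elements whose components on simplices of width less than $k$ vanish. This filtration is multiplicative. Since stars are contractible, the first map in (1.2) is a quasi-isomorphism on each $\mathcal F^k$. The following statement contains Theorem 4.

**Theorem 3.4.** *Let $x$ and $x'$ be adapted twisting sequences, either in $C^*(\mathcal N;\mathbb Z)$ or in $\check C(\mathcal N)$. If $x_3$ and $x_3'$ have the same class in $H^3(\mathcal N_{<2},\mathcal N_{<1})$, then $x$ and $x'$ are homotopic.*

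*Proof.* Suppose that $x\equiv x'$ modulo $T^k$. Then $x_{2k+1}-x'_{2k+1}$ is a cocycle in $\mathcal F^k$. By Corollary 3.3, and the hypothesis when $k=1$, it is the coboundary of some $h\in\mathcal F^k$. The sequence $(1+hT^k)\cdot x$ is adapted and agrees with $x'$ modulo $T^{k+1}$. The process terminates because $\mathcal N$ is finite-dimensional. ∎

## 4. Characteristic classes of the universal sequence

### 4.1. An adapted sequence of Chern forms

Let $\nabla'$ be a connection over $\mathcal N$ as in Lemma 1.2. For an edge $[vw]$, it restricts to a connection on $E_{\nu(v)\nu(w)}$ over $\mathrm{St}[vw]$. Let
$$c_{vw}=1+c_1T+c_2T^2+\cdots$$
be the total Chern form. Put $c_{wv}=c_{vw}^{-1}$ and $c_{vv}=1$. Over the star of a triangle, the connection preserves the splitting into the two smaller spectral bundles, so
$$c_{uw}=c_{uv}c_{vw}. \tag{4.1}$$

Define $x\in\check C(\mathcal N)[T]$ by $x_{vw}=c_{vw}-1$ on edges, and by zero on all other simplices. The Chern forms are closed, and (4.1) says exactly that $Dx+x^2=0$. Moreover $x$ is adapted, because $c_k$ vanishes on bundles of rank less than $k$.

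The class of $x_3$ in $H^3(\mathcal N_{<2},\mathcal N_{<1})=H^2(N_{\{0,1\}})$ is $c_1(E_{01})$. By Lemma 2.6, the same is true of $\zeta_3$. Theorem 3.4 now shows that $\zeta$ and $x$ are homotopic in $\check C(\mathcal N)$.

Let $\chi_u$ be the barycentric coordinate of a vertex $u$. On $\mathrm{St}\,v$ define
$$g_v=\exp\Bigl(-\sum_u\chi_u\log c_{vu}\Bigr).$$
By (4.1) we have $g_w=g_vc_{vw}$ on $\mathrm{St}[vw]$. So the edge components of $gx-Dg$ vanish, and $g\cdot x$ is the globally defined closed form
$$\omega=-g_v^{-1}dg_v=\sum_u d\chi_u\wedge\log c_{vu}. \tag{4.2}$$
By Section 1.1, $F_k(\zeta)=[\omega_{2k+1}]$.

### 4.2. The odd Chern character

Let $\mathrm{Fl}$ be the manifold of orthogonal splittings $\mathbb C^n=\ell_1\oplus\dots\oplus\ell_n$ into lines, and put $h_a=c_1(\ell_a)$. The map
$$\pi:\mathrm{Fl}\times T^n\to G,\qquad (\ell,\theta)\mapsto\bigoplus_a e^{i\theta_a}\,\mathrm{id}_{\ell_a}$$
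has degree $\pm n!$, so it is injective on real cohomology. Our convention for the odd Chern character is
$$\pi^*\mathrm{ch}_{k+1/2}=\sum_a\frac{[d\theta_a]}{2\pi}\,\frac{h_a^k}{k!}.$$
In particular, $\mathrm{ch}_{1/2}$ is the spectral flow.

**Proposition 4.1.** *We have $[\omega_{2k+1}]=(-1)^k(k-1)!\,\mathrm{ch}_{k+1/2}$.*

*Proof.* Formula (4.2) is a case of a general construction. Given a space over $G$, take a partition of unity $\rho_j$ on its cyclic cover, subordinate to the sets $O_j$. Take a connection commuting with $P_j$ on the support of $\rho_j$, for every $j$. Then form
$$\sum_jd\rho_j\wedge\log c(E_{ij}),$$
where $c(E_{ij})=c(E_{ji})^{-1}$ for $j<i$. This is independent of the auxiliary index $i$, because $\sum d\rho_j=0$.

Its class does not depend on the choices. For a fixed partition, the allowed connections form a convex set. For two partitions, there is a connection allowed for both, and we may interpolate between the partitions. So $[\omega]$ is pulled back from a class on $G$, which we may compute on $\mathrm{Fl}\times T^n$.

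There the family splits into eigenlines isomorphic to $\ell_a$, with eigenvalues in $\theta_a+2\pi\mathbb Z$. Use the connection induced by connections on the $\ell_a$. If $m^a_{ij}$ is the signed number of eigenvalues of the $a$th summand between gaps $i$ and $j$, then
$$\log c(E_{ij})=\sum_am^a_{ij}\log(1+h_aT).$$
Along a loop, an eigenvalue passing upwards lowers by one the position of a fixed gap among the eigenvalues of its summand. Hence the closed form $\sum_jm^a_{ij}\,d\rho_j$ represents $-[d\theta_a]/2\pi$. We obtain
$$\pi^*[\omega]=-\sum_a\frac{[d\theta_a]}{2\pi}\log(1+h_aT)=\sum_{k\ge1}(-1)^k(k-1)!\,\pi^*\mathrm{ch}_{k+1/2}\,T^k.\qquad∎$$

## 5. Applications to coupled Morse homology

### 5.1. Proof of the main theorems

*Proof of Theorem 2.* Part (a) is Theorem 2.4. The formula in (b) follows from Section 4.1 and Proposition 4.1, since $\mathcal N\simeq G$. The cohomology of $U(n)$ is bounded and torsion-free, so these classes determine $\zeta$ by [LME, Theorem 3.7]. ∎

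*Proof of Theorem 1.* Lift $SU(n)$ to $\tilde G$. Since $\mu_n-\mu_0=2\pi$, it is covered by $O_0,\dots,O_{n-1}$. Choose a smooth triangulation with regular vertices, so fine that each closed vertex star lies in one of these sets. Label each vertex by such an index, and order the vertices so that labels are nondecreasing.

Every simplex has width at most $n-1$. By Proposition 2.5, the universal class has a representative on this triangulation with $\zeta_{2k+1}=0$ for $k\ge n$.

Given a simplicial map $f:Q\to SU(n)$, order the vertices of $Q$ so that $f$ preserves the order. Then $f^*\zeta$ represents the pull-back of the universal class. The system $\Gamma_f$ is constant, so Theorem 2(a), applied to a smooth map homotopic to $f$, gives the result. ∎

### 5.2. Real coefficients and tori

*Proof of Corollary 3.* (a) The transpose of $\partial+f^*\zeta\,\cap$ is $\delta+f^*\zeta\,\cup$. By Theorem 2(b), the sequence $f^*\zeta$ is homotopic to $\omega$ in the middle algebra of (1.2). Quasi-isomorphisms and homotopies preserve twisted cohomology [LME, Lemmas 1.5 and 1.6], and smooth forms are quasi-isomorphic to $A^*(K)$. The claim follows.

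(b) Let $\Lambda$ be the cubical cochain algebra of the minimal torus. It is an exterior algebra with zero differential. By [LME, Theorem 5.9], it is joined to simplicial cochains by a zigzag of quasi-isomorphisms of Hirsch algebras. This zigzag identifies twisted homology with local coefficients [LME, Section 5.4]. We use it to regard $\alpha$ as an element of $\Lambda[T]$. This element is integral, because a torus is stably a wedge of spheres.

The Kraines construction [LME, Proposition 3.5] turns an odd cocycle in a rational Hirsch algebra into a twisting sequence, naturally in the algebra. Its definition and proof apply unchanged to a series of odd cocycles; call the result $\mathrm{Kr}(\alpha)$. In a commutative algebra, $\mathrm{Kr}(\alpha)=\alpha$. Cohomologous series $\alpha$ and $\alpha+d\eta$ give homotopic sequences, as one sees by applying $\mathrm{Kr}$ to $\alpha+d(t\eta)$ after tensoring with polynomial forms on an interval.

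Following $\alpha$ along the zigzag and then along (1.2), we find that
$$F_k(\mathrm{Kr}(\alpha))=\alpha_{2k+1}=F_k(f^*\zeta).$$
By [LME, Theorem 5.7], the iterated products of odd elements of $\Lambda$ which define $\mathrm{Kr}$ are the insertion products. Hence $\mathrm{Kr}(\alpha)=\sum_m\alpha^{\circ m}$, and this sequence is integral. The cohomology of the torus is torsion-free, so $\mathrm{Kr}(\alpha)$ represents $f^*\zeta$ by [LME, Theorem 3.7]. Now apply Theorem 2(a). ∎

**Example 5.1.** Let $f$ generate $\pi_{2k+1}(U(n))$, with $1\le k<n$. Then $f^*\mathrm{ch}_{k+1/2}$ generates $H^{2k+1}(S^{2k+1};\mathbb Z)$, and
$$\bar H_*(S^{2k+1},f^*L)\cong\bigl(\mathbb Z/(k-1)!\bigr)[T,T^{-1}].$$
So for $k\ge2$ the answer is not determined by the classes in degrees one and three.

**Example 5.2.** The case $n=3$ is singled out in [LME], because $\mathrm{Sq}^2$ connects the two generators of $H^*(SU(3))$. On $\Sigma\mathbb{CP}^2\subset SU(3)$, the class $F_2(\zeta)=\mathrm{ch}_{5/2}$ is half of an integral generator. This agrees with the formula $F_2(\zeta)=[\zeta_5-\frac12\zeta_3\cup_1\zeta_3]$, since $\zeta_3\cup_1\zeta_3$ represents $\mathrm{Sq}^2[\zeta_3]$ modulo two.

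## 6. Some open questions

The class $\zeta$ is defined on all of $U(n)$, so it can be pulled back along homotopies of classifying maps which leave $U(2)$. This addresses the obstacle to functoriality noted in [LME], but it does not by itself give a formula.

**Question 1.** Can the integral cobordism maps on $\overline{HM}_*$ be written in closed form in the model of Corollary 3(b)?

For real symmetric operators, $w$ eigenvalues collide in codimension $w(w+1)/2-1$. The analogue of Corollary 3.3 then leaves two normalizations to determine, and Chern forms are not available.

**Question 2.** What is the universal mod $2$ twisting sequence for real families? Does it represent the Stiefel–Whitney twisting proposed in [SS]?

## References

[Ada] J. F. Adams, *On the cobar construction*, Proc. Nat. Acad. Sci. USA 42 (1956).

[BDHO] J.-F. Barraud, M. Damian, V. Humilière and A. Oancea, *Morse homology with DG coefficients*, arXiv:2308.06104.

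[BLLMM] C. Boyer, H. B. Lawson, P. Lima-Filho, B. Mann and M.-L. Michelsohn, *Algebraic cycles and infinite loop spaces*, Invent. Math. 113 (1993).

[Bro] E. H. Brown, *Twisted tensor products, I*, Ann. of Math. 69 (1959).

[CMM] A. Carey, J. Mickelsson and M. Murray, *Index theory, gerbes, and Hamiltonian quantization*, Comm. Math. Phys. 183 (1997).

[Dou] C. Douglas, *Twisted parametrized stable homotopy theory*, arXiv:math/0508070.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.

[Hut] M. Hutchings, *Floer homology of families I*, Algebr. Geom. Topol. 8 (2008).

[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[Lar] T. Large, *Equivariant Floer theory and double covers of three-manifolds*, arXiv:1910.12119.

[LME] F. Lin and M. Miller Eismeier, *Monopoles, twisted integral homology, and Hirsch algebras*, arXiv:2108.00984.

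[Mei] E. Meinrenken, *The basic gerbe over a compact simple Lie group*, Enseign. Math. 49 (2003).

[Mil] H. Miller, *Stable splittings of Stiefel manifolds*, Topology 24 (1985).

[SS] P. Seidel and I. Smith, *Localization for involutions in Floer cohomology*, Geom. Funct. Anal. 20 (2010).
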